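\documentclass[11pt]{article}

\usepackage{mathtools, amssymb, amsthm, stmaryrd, tikz-cd, mathpazo, enumitem}
\usepackage[left=1in, right=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{noitemsep, label=(\alph*)}
\setlist[itemize]{noitemsep}

\numberwithin{equation}{subsection}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{notation*}{Notation}

\newcommand{\K}{\mathrm{K}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\NK}{\mathrm{NK}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bKsg}{\mathbf{K}^{\mathrm{sg}}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\fmod}{\mathrm{mod}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Ind}{\operatorname{Ind}}
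\newcommand{\map}{\operatorname{map}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\VC}{\mathrm{VCyc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\HF}{\mathrm{H}\mathfrak{F}}
\newcommand{\LHF}{\mathrm{LH}\mathfrak{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Derived Moody induction for the G-theory of crossed products}
\author{Claude}
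\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Moody's induction theorem says that $\G_0$ of a crossed product of a noetherian ring with a virtually polycyclic group is generated by classes induced from finite subgroups. We determine the relations among these generators and extend the theorem to all degrees: the G-theory spectrum is the homotopy colimit of the G-theory spectra of the finite subgroups. With modules of type $\FP_\infty$ in place of finitely generated modules, the same holds for virtually solvable, hyperbolic, CAT(0), arithmetic and mapping class groups. This is a Farrell--Jones theorem for G-theory, with no regularity or invertibility assumption on the coefficients. The proof filters the derived category by relative stable module categories and recognizes each layer as a coefficient system for a Weyl group. Over finite fields of characteristic $p$, we identify the $p$-local G-groups with Bredon homology and carry out calculations.
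\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

The G-theory of a noetherian ring is the algebraic K-theory of its finitely generated modules. For group rings of infinite groups, the basic result about it is Moody's induction theorem. If $\Gamma$ is virtually polycyclic and $R$ is noetherian, then $\G_0$ of any crossed product $R*\Gamma$ is generated by modules induced from finite subgroups \cite{Moody1,Moody2,CW}. The Goldie rank conjecture and the zero divisor conjecture for solvable groups were deduced from it \cite{Moody1,KLM}.

Moody's theorem provides generators in degree zero. It does not say what the relations are, or what happens in higher degrees. Inclusions and conjugations of finite subgroups give evident relations, and hence a surjection
\[
    \colim_{H \text{ finite}} \G_0(R*H) \to \G_0(R*\Gamma), \tag{$*$}
\]
which was studied by Brown--Lorenz \cite{BrownLorenz}. If $R$ is regular and the orders of the finite subgroups are invertible in $R$, then G-theory agrees with K-theory. In that case the Farrell--Jones conjecture shows that $(*)$ is bijective and supplies the higher analogue; see Bartels--L\"uck--Reich \cite{BLR}. This argument does not reach $\bbZ\Gamma$ when $\Gamma$ has torsion, or $\bbF_p\Gamma$ when $\Gamma$ has $p$-torsion. The K-groups of these rings differ from the G-groups, and can contain infinitely generated Nil groups that do not come from finite subgroups. As far as we know, both the injectivity of $(*)$ and the extension to higher degrees have remained open in general.

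Beyond polycyclic groups, L\"uck--Reich asked whether the Farrell--Jones conjecture has a counterpart in G-theory \cite{LR}. They observed that the version built from all finitely generated modules fails for nonabelian free groups, and they left the amenable case open.

In this paper, we prove such a counterpart, in all degrees and for arbitrary noetherian coefficients. When the group ring is not noetherian we use modules of type $\FP_\infty$, following the definition of G-theory in \cite{TT}. Some such restriction is needed even for abelian groups, as we show in Proposition~\ref{prop:Q}.

\begin{notation*}
Throughout, $\Gamma$ is a discrete group, $R$ is a left noetherian ring, and $S=R*\Gamma$ is a crossed product. Thus $S$ is a $\Gamma$-graded ring with $S_e=R$ in which every $S_g$ contains a unit. For $H\leq\Gamma$ we write $S_H=\bigoplus_{h\in H}S_h$ and $W_\Gamma H=N_\Gamma H/H$. We write $\G(S)$ for the nonconnective K-theory spectrum of the exact category of $S$-modules of type $\FP_\infty$, that is, modules with a resolution by finitely generated projectives. Two conditions on groups will recur.
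\begin{itemize}
    \item Kropholler's class $\LHF$ is recalled in Section~\ref{ssec:gen}. It contains every group that acts properly on a finite-dimensional contractible complex.
    \item A \emph{Farrell--Jones group} is one satisfying the K-theoretic Farrell--Jones conjecture with coefficients in stable $\infty$-categories (Definition~\ref{def:FJ}).
\end{itemize}
\end{notation*}

\begin{maintheorem} \label{thm:main}
\begin{enumerate}
    \item Suppose that $\Gamma$ lies in $\LHF$, and that $W_\Gamma E$ is a Farrell--Jones group whenever $E\leq\Gamma$ is trivial or is a finite elementary abelian $p$-group for a prime $p$ not invertible in $R$. Then induction gives an equivalence
    \[
        \hocolim_{\Gamma/H\in\cO_\Fin(\Gamma)} \G(S_H) \xrightarrow{\ \sim\ } \G(S),
    \]
    where $\cO_\Fin(\Gamma)$ is the category of $\Gamma$-orbits with finite stabilizers. In particular, $\G_n(S)=0$ for $n<0$, and $\colim_{\cO_\Fin(\Gamma)}\G_0(S_H)\to\G_0(S)$ is bijective.
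    \item These hypotheses hold, for every $R$, if $\Gamma$ is virtually solvable, is hyperbolic, acts properly and cocompactly by isometries on a finite-dimensional CAT(0) space, is a subgroup of $\GL_n(\bbQ)$ or $\GL_n(\bbF_q(t))$, or is the mapping class group of a closed orientable surface with finitely many punctures.
\end{enumerate}
\end{maintheorem}

If $\Gamma$ is virtually polycyclic, then $S$ is noetherian and $\G(S)$ is Quillen's G-theory. The theorem then says that $(*)$ is always bijective, and it gives Moody's theorem in every degree.

Two special cases show where the new content lies. If $R$ is regular and the orders of finite subgroups are invertible, then only $E=e$ occurs, and we recover the known consequence of the Farrell--Jones conjecture for $\Gamma$. If $\Gamma$ is finite, the statement is empty. The theorem is thus a way to pass from the integral and modular representation theory of finite groups to that of infinite groups.

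\subsection{Overview of key ideas}

\subsubsection{Relative stable module categories}

Our starting point is Vogeli's work on the K-theory of modular group algebras of finite groups \cite{Vogeli}. He divides the bounded derived category by the free modules, and organizes the resulting stable module categories into a functor on finite sets with a group action. He calls its K-theory \emph{singular K-theory}. The tensor product then lets him deduce statements about spectra from statements about representation rings.

We use both the quotient and the tensor product, and we iterate the quotient. Free modules are induced from the trivial subgroup, and we go on to divide by modules induced from larger and larger finite subgroups. To each $\Gamma$-set $X$ we attach stable $\infty$-categories
\[
    0=\cD_0(X)\subseteq\cD_1(X)\subseteq\cD_2(X)\subseteq\cdots\subseteq\cD(X),
\]
where $\cD_m(X)$ is generated by modules induced from subgroups of order at most $m$. If $R$ is a field and $S$ is the group algebra of a finite group, then $\cD(*)/\cD_1(*)$ is the stable module category. In general, the building blocks are the \emph{relative stable module categories} $\cQ(H)$ of the finite subgroups. Here $\cQ(H)$ is the idempotent completion of the quotient of $D^b(\fmod\,S_H)$ by the modules induced from proper subgroups.

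\subsubsection{Layers and Weyl groups}

The Farrell--Jones conjecture concerns categories generated by objects induced from the trivial subgroup. In the modular case $\cD(X)$ is not generated in this way, which is why the conjecture does not apply to G-theory directly. Our main observation is that each layer of the filtration has the required form, provided that $\Gamma$ is replaced by a Weyl group.

\begin{maintheorem} \label{thm:layers}
For every $m\geq1$, the idempotent completion of $\cD_m(X)/\cD_{m-1}(X)$ is equivalent, naturally in the $\Gamma$-set $X$, to
\[
    \bigoplus_{(H),\ |H|=m}\ \colim_{X^H\sslash W_\Gamma H}\cQ(H).
\]
The sum runs over conjugacy classes of subgroups, and the colimit is taken over the action groupoid. Moreover, $\cQ(H)=0$ unless $H$ is trivial or is an elementary abelian $p$-group for a prime $p$ not invertible in $R$.
\end{maintheorem}

The categories $\cQ(H)$ typically have self-extensions in both positive and negative degrees. We therefore need the Farrell--Jones conjecture with coefficients in stable $\infty$-categories, as established by Bunke--Kasprowski--Winges \cite{BKW}.

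\subsubsection{The proof of Theorem~\ref{thm:main}}

For groups in $\LHF$, the K-theory of $\cD(*)$ is $\G(S)$ (Proposition~\ref{prop:gen}). Applying the Farrell--Jones conjecture to one layer at a time expresses it in terms of virtually cyclic subgroups (Proposition~\ref{prop:VC}). Each layer may have Nil terms of its own, so we reassemble the layers before passing to finite subgroups. What remains is the following case, which we prove directly by d\'evissage on a noncommutative projective line.

\begin{maintheorem} \label{thm:line}
The conclusion of Theorem~\ref{thm:main}(a) holds when $\Gamma$ is virtually cyclic.
\end{maintheorem}

\subsubsection{Applications}

In Section~\ref{sec:ex} we turn Theorem~\ref{thm:main} into calculations. Let $\underline E\Gamma$ be the classifying space for proper actions, and let $\underline R_k$ be the coefficient system $\Gamma/H\mapsto\G_0(kH)$ of modular representation rings.

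\begin{maintheorem} \label{thm:calc}
Let $\Gamma$ be one of the groups in Theorem~\ref{thm:main}(b).
\begin{enumerate}
    \item If $k$ is a finite field of characteristic $p$, then the $p$-local G-groups are Bredon homology groups:
    \[
        \G_n(k\Gamma)_{(p)}\cong H_n^\Gamma(\underline E\Gamma;\underline R_k)_{(p)}.
    \]
    \item If $\underline E\Gamma$ has a cocompact model, then $\G_n(\bbZ\Gamma)$ is finitely generated for every $n$.
\end{enumerate}
\end{maintheorem}

We also obtain
\begin{itemize}
    \item explicit answers for Fuchsian and right-angled Coxeter groups (Examples~\ref{ex:fuchs} and~\ref{ex:cox}),
    \item a Dress--Kuku theorem for infinite groups (Corollary~\ref{cor:DK}),
    \item bounds for the exponents of Farrell Nil groups that are as explicit as the untwisted bounds of Chinburg--Pappas--Taylor \cite{CPT} (Corollary~\ref{cor:nil}), and
    \item a negative answer to the question of L\"uck--Reich on amenable groups in its literal form (Proposition~\ref{prop:Q}).
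\end{itemize}

\subsection*{Acknowledgements}

Besides \cite{Vogeli} and \cite{BKW}, we draw on several earlier ideas. The filtration is modeled on isotropy separation in equivariant homotopy theory. The argument of Section~\ref{ssec:gen} follows the method of Kropholler \cite{Kropholler} and Benson \cite{Benson}; for recent generation and descent results of a similar kind, see \cite{CG,GP}. Section~\ref{ssec:line} adapts the projective line proof of the fundamental theorem \cite{Quillen,LS}, and is related to Waldhausen's work on amalgams \cite{Waldhausen}. The action of Swan rings on assembly maps, used in Section~\ref{ssec:nil}, appears in Bartels--L\"uck \cite{BL}.

\section{The isotropy filtration on G-theory} \label{sec:filt}

This section constructs the categories $\cD_m(X)$ and proves Theorem~\ref{thm:layers}. No hypothesis on $\Gamma$ is needed here.

Modules are left modules, and $\map$ denotes a mapping spectrum. We write $\Catp$ for the $\infty$-category of small idempotent complete stable $\infty$-categories, and $\K$ for nonconnective K-theory. The functor $\K$ inverts idempotent completion, preserves filtered colimits, and sends Verdier sequences to cofiber sequences \cite{BGT}.

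\subsection{Categories of graded modules}

A complex of $S$-modules is \emph{pseudo-coherent} if it is quasi-isomorphic to a complex of finitely generated projectives that vanishes in sufficiently negative homological degrees. Let $\Coh(S)$ be the thick subcategory of the derived $\infty$-category $D(S)$ consisting of the pseudo-coherent complexes with bounded homology. Truncating resolutions shows that $\Coh(S)$ is the bounded derived category of the exact category of modules of type $\FP_\infty$. Thus $\G(S)=\K(\Coh(S))$.

If $H$ is finite or virtually cyclic, then $S_H$ is noetherian. In that case $\Coh(S_H)=D^b(\fmod\,S_H)$, where $\fmod$ denotes finitely generated modules. The negative K-groups of a noetherian abelian category vanish \cite[Theorem 7]{Schlichting}, so $\G(S_H)$ is connective.

\begin{lemma} \label{lem:compact}
For $M\in\Coh(S)$, the functor $\map(M,-)$ commutes with filtered colimits of modules and with direct sums of uniformly bounded complexes.
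\end{lemma}

\begin{proof}
Represent $M$ by a complex of finitely generated projectives. Each degree of the Hom complex into a uniformly bounded target involves only finitely many of them.
\end{proof}

To make induction strictly functorial, we work over $\Gamma$-sets, as in \cite[\S 2.1]{Vogeli}.

\begin{definition}
Let $X$ be a $\Gamma$-set. An \emph{$X$-graded module} is an $S$-module $M$ with a decomposition $M=\bigoplus_{x\in X}M_x$ such that $S_gM_x\subseteq M_{gx}$. These form an abelian category $\Mod_X$ with derived $\infty$-category $D(X)$. We write $\fmod_X$ for the finitely generated objects.
\end{definition}

The functor $M\mapsto M_{eH}$ is an equivalence from $\Mod_{\Gamma/H}$ to the category of $S_H$-modules, with inverse $S\otimes_{S_H}-$. For general $X$, the category $\Mod_X$ is the product of the categories attached to the orbits.

An equivariant map $f:X\to Y$ gives adjoint functors $f_!\dashv f^*$, with
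\[
    (f_!M)_y=\bigoplus_{f(x)=y}M_x,\qquad (f^*N)_x=N_{f(x)}.
\]
Both are exact, so the adjunction passes to derived categories. For maps of orbits they are induction and restriction. The functor $f_!$ keeps the underlying module and only coarsens the grading, so $X\mapsto D(X)$ is a functor by means of the $f_!$.

\begin{definition}
Let $\cD_m(X)$ be the thick subcategory of $D(X)$ generated by the objects $f_!N$. Here $f:O\to X$ is a map from an orbit whose stabilizers have order at most $m$, and $N\in\fmod_O$. We set
\[
    \cD(X)=\bigcup_m\cD_m(X),\qquad \bG(X)=\K(\cD(X)),
\]
and write $\cQ_m(X)$ for the idempotent completion of $\cD_m(X)/\cD_{m-1}(X)$.
\end{definition}

Each of $\cD_m$, $\cD$ and $\cQ_m$ is a functor from $\Gamma$-sets to $\Catp$ that takes disjoint unions to direct sums. If $H$ has finite order $m$, then
\[
    \cD(\Gamma/H)=\cD_m(\Gamma/H)=D^b(\fmod\,S_H),\qquad \cQ_m(\Gamma/H)=\cQ(H).
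\]
The second identification equips $\cQ(H)$ with an action of $\mathrm{Aut}_\Gamma(\Gamma/H)\cong W_\Gamma H$. Induction is exact and preserves finitely generated projectives, so $\cD(*)\subseteq\Coh(S)$.

\subsection{The layers}

We compare two formulas for mapping spectra. The first is standard.

\begin{lemma} \label{lem:groupoid}
Let $\cG$ be a groupoid and $F:\cG\to\Catp$ a functor, with colimit $\cC$ and structure functors $\iota_a:F(a)\to\cC$. The objects $\iota_aM$ generate $\cC$ as a thick subcategory, and the natural map
\[
    \bigoplus_{\gamma:b\to a}\map_{F(a)}(M,F(\gamma)N)\to\map_\cC(\iota_aM,\iota_bN)
\]
is an equivalence.
\end{lemma}

\begin{proof}
The category $\Ind\cC$ is the colimit of the $\Ind F(a)$ among presentable $\infty$-categories. It is therefore their limit along the right adjoints, which here are the inverse equivalences \cite[\S\S 5.5.3, 5.5.7]{HTT}. The right adjoint of $\iota_a$ is evaluation at $a$. The evaluations are jointly conservative, which gives the first claim. By the formula for a left Kan extension along $\{b\}\to\cG$, the value of $\iota_bN$ at $a$ is $\bigoplus_\gamma F(\gamma)N$. The second claim follows because $M$ is compact.
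\end{proof}

The second is a double coset formula in which all terms with small isotropy have been discarded.

\begin{lemma} \label{lem:mackey}
Let $f:O\to X$ and $f':O'\to X$ be maps from orbits whose stabilizers have order $m$. For $M\in\cD(O)$ and $N\in\cD(O')$, the functor $f_!$ induces an equivalence
\[
    \bigoplus_{\gamma:O'\to O,\ f\gamma=f'}\map_{\cQ_m(O)}(M,\gamma_!N)\to\map_{\cQ_m(X)}(f_!M,f'_!N).
\]
\end{lemma}

\begin{proof}
Let $r:\Ind\cD_m(X)\to\Ind\cD(O)$ be the right adjoint of $f_!$. It preserves colimits, because $f_!$ preserves compact objects.

We first compute $r$ on generators, allowing the stabilizers of $O'$ to have any order at most $m$. Let $Z$ range over the orbits of $O\times_XO'$, with projections $a_Z:Z\to O$ and $b_Z:Z\to O'$. From the definitions,
\[
    f^*f'_!N\cong\bigoplus_Z a_{Z!}b_Z^*N \quad\text{in } D(O).
\]
The summands lie in $\cD(O)$, since they involve only restriction and induction between finite groups. They are uniformly bounded. By Lemma~\ref{lem:compact} for the ring attached to $O$, maps from any object of $\cD(O)$ commute with this sum. Hence
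\begin{equation} \label{eq:r}
    r(f'_!N)\simeq\bigoplus_Z a_{Z!}b_Z^*N \quad\text{in }\Ind\cD(O).
\end{equation}

The stabilizers of $Z$ embed in those of $O'$. If the latter have order less than $m$, then every summand in \eqref{eq:r} lies in $\cD_{m-1}(O)$. It follows that $r$ carries $\Ind\cD_{m-1}(X)$ into $\Ind\cD_{m-1}(O)$.

Let $\ell$ denote localization onto the right orthogonal of $\cD_{m-1}$, over either $X$ or $O$. Thus mapping spectra in $\cQ_m$ are given by $\map(-,\ell(-))$. We have just shown that $r$ preserves $\ell$-acyclic objects. It also preserves $\ell$-local objects, because $f_!$ preserves $\cD_{m-1}$. Therefore $r\ell\simeq\ell r$.

Now let the stabilizers of $O'$ have order $m$. We obtain
\[
    \map_{\cQ_m(X)}(f_!M,f'_!N)\simeq\map(M,\ell r f'_!N)\simeq\bigoplus_Z\map_{\cQ_m(O)}(M,a_{Z!}b_Z^*N).
\]
A summand vanishes unless the stabilizers of $Z$ have order $m$. In that case $a_Z$ and $b_Z$ are bijections, so $Z$ is the graph of a map $\gamma:O'\to O$ over $X$, and $a_{Z!}b_Z^*N=\gamma_!N$. The inclusion of this summand in \eqref{eq:r} is adjoint to the identity $f_!\gamma_!N=f'_!N$. So the equivalence is the stated map.
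\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:layers}]
Orbits whose stabilizers have order $m$ form a groupoid $\cO_m$, since every equivariant map between them is bijective. The functors $f_!$ define a comparison functor
\[
    \colim_{(f:O\to X)\in(\cO_m)_{/X}}\cQ_m(O)\to\cQ_m(X),
\]
natural in $X$. By Lemmas~\ref{lem:groupoid} and~\ref{lem:mackey}, it is fully faithful on a set of generators, and hence fully faithful. Its image contains the generators of $\cQ_m(X)$, so it is an equivalence. Finally, $\mathrm{Hom}_\Gamma(\Gamma/H,X)=X^H$, so $(\cO_m)_{/X}$ is naturally equivalent to $\coprod_{(H)}X^H\sslash W_\Gamma H$.
\end{proof}

\subsection{Multiplicative structure} \label{ssec:mult}

The categories above need not be monoidal, but integral representations act on them. Let $L$ be a $\bbZ H$-module and $N$ an $S_H$-module. Then $L\otimes_\bbZ N$ is an $S_H$-module, on which $s\in S_h$ acts by $h\otimes s$. For $E\leq H$ and a $\bbZ E$-module $L'$, there is a projection formula
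\begin{equation} \label{eq:proj}
    (\bbZ H\otimes_{\bbZ E}L')\otimes N\cong S_H\otimes_{S_E}(L'\otimes N).
\end{equation}
So the vanishing of $\cQ(H)$ can be tested on the trivial representation.

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:layers}]
Let $H$ be finite and $N\in\fmod\,S_H$. Carlson showed that $\bbZ$ is a summand of a finitely generated $\bbZ H$-module with a finite filtration whose subquotients are induced from elementary abelian subgroups \cite[Theorem 2.1]{Carlson}. Apply the exact functor
\[
    -\otimes^{\mathbb L}_\bbZ N:D^b(\fmod\,\bbZ H)\to D^b(\fmod\,S_H).
\]
By \eqref{eq:proj}, the module $N$ lies in the thick subcategory generated by modules induced from elementary abelian subgroups. Hence $\cQ(H)=0$ unless $H$ is elementary abelian.

If $H\neq e$ and $|H|$ is invertible in $R$, then $N$ is a summand of $\bbZ H\otimes N$. This module is induced from the trivial subgroup, so again $\cQ(H)=0$.
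\end{proof}

\section{Induction theorems} \label{sec:ind}

We now prove Theorem~\ref{thm:line} and Theorem~\ref{thm:main}(a). After fixing the language of assembly maps, we identify $\bG(*)$ with $\G(S)$. We then reduce from $\Gamma$ to its virtually cyclic subgroups, and from these to its finite subgroups.

\subsection{Assembly maps}

A \emph{$\Gamma$-space} is a presheaf of spaces on the orbit category $\cO(\Gamma)$. A functor $F$ from $\cO(\Gamma)$ to spectra extends uniquely to a colimit-preserving functor on $\Gamma$-spaces, again denoted $F$. If $F$ is the restriction of a coproduct-preserving functor on $\Gamma$-sets, then the extension agrees with that functor on all $\Gamma$-sets.

For a family $\cF$ of subgroups, let $E_\cF\Gamma$ be the presheaf whose value on $\Gamma/H$ is a point if $H\in\cF$ and is empty otherwise. The \emph{$\cF$-assembly map} is
\[
    \hocolim_{\cO_\cF(\Gamma)}F\simeq F(E_\cF\Gamma)\to F(*).
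\]
We use the families $\Fin$ and $\VC$ of finite and of virtually cyclic subgroups.

\begin{definition} \label{def:FJ}
Given an action of a group $W$ on $\cC\in\Catp$, define a functor on $W$-sets by
\[
    \K_\cC(T)=\K\Big(\colim_{T\sslash W}\cC\Big).
\]
We call $W$ a \emph{Farrell--Jones group} if the $\VC$-assembly map for $\K_\cC$ is an equivalence for every such $\cC$.
\end{definition}

\subsection{Generation by induced modules} \label{ssec:gen}

Kropholler's class $\HF$ is the smallest class of groups that contains the finite groups and has the following closure property \cite{Kropholler}. If $H$ acts on a finite-dimensional contractible CW complex, and each cell stabilizer fixes its cell pointwise and lies in the class, then $H$ lies in the class. A group lies in $\LHF$ if its finitely generated subgroups lie in $\HF$.

\begin{proposition} \label{prop:gen}
If $\Gamma$ lies in $\LHF$, then $\cD(*)=\Coh(S)$. In particular, $\bG(*)=\G(S)$.
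\end{proposition}

\begin{proof}
Call $U\in D(S)$ \emph{approximable} if every map from an object of $\Coh(S)$ to $U$ factors through an object of $\cD(*)$. This property is preserved by shifts. By Lemma~\ref{lem:compact}, it is preserved by filtered colimits of modules.

It is also preserved by extensions. Let $U'\to U\to U''$ be a cofiber sequence with approximable outer terms, and let $P\to U$ be a map with $P\in\Coh(S)$. Factor $P\to U''$ through some $D''\in\cD(*)$. The fiber $P'$ of $P\to D''$ lies in $\Coh(S)$ and maps to $U'$. Factor that map through some $D'\in\cD(*)$. Then $P\to U$ factors through the pushout $P\amalg_{P'}D'$, which is an extension of $D''$ by $D'$.

Call $H\leq\Gamma$ \emph{good} if $S\otimes_{S_H}N$ is approximable for every $S_H$-module $N$. Finite subgroups are good, because $N$ is the union of its finitely generated submodules.

Suppose that $H$ acts on a finite-dimensional contractible complex $Z$ as above, with good cell stabilizers. The augmented cellular chain complex of $Z$ is split exact over $\bbZ$, so $C_*(Z)\otimes N$ is a finite resolution of $N$. By \eqref{eq:proj}, its terms are direct sums of modules induced from cell stabilizers. Hence $H$ is good. It follows that every subgroup of $\Gamma$ lying in $\HF$ is good.

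Every $S$-module $N$ is the filtered colimit of the modules $S\otimes_{S_H}N$, where $H$ ranges over the finitely generated subgroups. So every module is approximable, and hence so is every bounded complex. Applying this to the identity of $P\in\Coh(S)$ exhibits $P$ as a retract of an object of $\cD(*)$.
\end{proof}

\subsection{Induction from virtually cyclic subgroups}

\begin{proposition} \label{prop:VC}
Suppose that $W_\Gamma H$ is a Farrell--Jones group for every finite $H\leq\Gamma$ with $\cQ(H)\neq0$. Then the $\VC$-assembly maps for $\bG$ and for each $\K\cD_m$ are equivalences.
\end{proposition}

\begin{proof}
There are natural cofiber sequences $\K\cD_{m-1}\to\K\cD_m\to\K\cQ_m$, and $\bG=\colim_m\K\cD_m$. So it suffices to treat $\K\cQ_m$. Theorem~\ref{thm:layers} gives a natural equivalence
\begin{equation} \label{eq:layerK}
    \K\cQ_m(X)\simeq\bigoplus_{(H),\ |H|=m}\K_{\cQ(H)}(X^H)
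\end{equation}
for $\Gamma$-sets $X$.

The fixed point functor from $\Gamma$-spaces to $W_\Gamma H$-spaces is restriction of presheaves along
\[
    \cO(W_\Gamma H)\to\cO(\Gamma),\qquad W_\Gamma H/(L/H)\mapsto\Gamma/L.
\]
It therefore preserves colimits, and so \eqref{eq:layerK} holds naturally for all $\Gamma$-spaces $X$.

Since $H$ is finite, $L/H$ is virtually cyclic if and only if $L$ is. Hence $(E_\VC\Gamma)^H=E_\VC(W_\Gamma H)$. The assembly map for $\K\cQ_m$ is thus the sum of the assembly maps for the groups $W_\Gamma H$ with coefficients in $\cQ(H)$. Each of these is an equivalence by hypothesis.
\end{proof}

\subsection{Induction from finite subgroups} \label{ssec:line}

Until the end of the proof of Theorem~\ref{thm:line}, let $\Gamma$ be infinite and virtually cyclic. Then $\Gamma$ acts with finite kernel $C$ on the real line with vertex set $\bbZ$. Its image is either the group of integer translations or the group generated by the reflections in $0$ and $1$. The line is a model for $E_\Fin\Gamma$. In particular $\Gamma$ lies in $\HF$, so $\cD(*)=D^b(\fmod\,S)$ by Proposition~\ref{prop:gen}.

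Let $X_0$ and $X_1$ be the $\Gamma$-sets of vertices and of closed edges. Let $Y$ be the set of pairs $(e,v)$, where $v$ is an endpoint of the edge $e$, and let $d_j:Y\to X_j$ be the projections. The line is the homotopy pushout of $d_0$ and $d_1$. We must therefore show that
\begin{equation} \label{eq:square}
\begin{tikzcd}
    \bG(Y) \arrow[r,"d_{0!}"] \arrow[d,"d_{1!}"'] & \bG(X_0) \arrow[d] \\
    \bG(X_1) \arrow[r] & \bG(*)
\end{tikzcd}
\end{equation}
is a pushout. We write $u$ for the map from any $\Gamma$-set to a point, so that $u_!$ takes the underlying module.

Let $B$ be the set of the two ends of the line. Let $\cH$ be the set of closed half-lines that start at a vertex, ordered by inclusion. There is an equivariant bijection $\kappa:Y\to\cH$, which sends $(e,v)$ to the half-line that starts at $v$ and does not contain $e$.

An \emph{$\cH$-module} is an $\cH$-graded module $M$ with additive transition maps $M_h\to M_{h'}$ for $h\subseteq h'$. These are required to be functorial and to commute with the homogeneous elements of $S$. Let $\cA$ be the category of finitely generated $\cH$-modules. Passing to the colimit over the half-lines with a given end defines an exact functor $\lambda:\cA\to\fmod_B$.

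\begin{lemma} \label{lem:dev}
The category $\cA$ is noetherian abelian, and $\lambda:D^b(\cA)\to D^b(\fmod_B)$ is a Verdier quotient. Its kernel $\cT$ is generated by the modules with zero transition maps, and the functor $\kappa_!:\cD(Y)\to\cT$ given by these modules is an equivalence on K-theory.
\end{lemma}

\begin{proof}
Let $h_1,h_2$ represent the two orbits of $\cH$. Evaluation at $h_1$ and $h_2$ identifies $\cH$-modules with modules over the matrix ring with entries
\[
    \Lambda_{ij}=\bigoplus_{gh_j\subseteq h_i}S_g.
\]
The monoid $\{g:gh_i\subseteq h_i\}$ has the form $\coprod_{n\geq0}Ct^n$. So $\Lambda_{ii}$ is a skew polynomial ring over $S_C$ with respect to an automorphism, and it is noetherian. Each $\Lambda_{ij}$ is zero or free of rank one over $\Lambda_{ii}$; a generator is a unit in $S_g$, for any $g$ making $gh_j\subseteq h_i$ as large as possible. Hence the matrix ring is noetherian.

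On all $\cH$-modules, $\lambda$ has a fully faithful right adjoint, which places $N_z$ on every half-line with end $z$. So $\lambda$ is a Serre quotient, and the same is true on the noetherian objects. It therefore induces a Verdier quotient of bounded derived categories, whose kernel consists of the complexes with homology in $\ker\lambda$ \cite[Theorem 3.2]{Miyachi}.

Let $M\in\cA$ with $\lambda M=0$. The kernels of the $n$-step transition maps form an ascending chain of submodules with union $M$, so the chain terminates. Its subquotients have zero transition maps, and so lie in $\fmod_\cH\simeq\fmod_Y$. Quillen's d\'evissage and localization theorems \cite[\S 5]{Quillen} now give a cofiber sequence
\[
    \K(\fmod_Y)\to\K(\cA)\to\K(\fmod_B).
\]
This holds for nonconnective K-theory as well, since all three categories are noetherian. Comparing it with the sequence for $\cT$ proves the last claim.
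\end{proof}

The role of the projective line is played by the pullback
\[
    \cP=D^b(\cA)\times_{D^b(\fmod_B)}D^b(\fmod\,S),
\]
formed along $\lambda$ and $u^*$. Its objects are pairs $(M,U)$ with an equivalence $\lambda M\simeq u^*U$.

The projection $\pi:\cP\to\cD(*)$ is a Verdier quotient with kernel $\cT$. Indeed, it is essentially surjective because $\lambda$ is. Mapping spectra in $\cP/\cT$ are filtered colimits over objects of $\cT$. These colimits commute with the pullback that computes mapping spectra in $\cP$, and they turn the factor from $D^b(\cA)$ into the factor from $D^b(\fmod_B)$.

For $j=0,1$ and $N\in\fmod_{X_j}$, define an $\cH$-module by
\[
    (\ell_jN)_h=\bigoplus_{\sigma\in X_j,\ \sigma\subseteq h}N_\sigma,
\]
with the inclusions as transition maps. The functor $\ell_j$ is exact, it takes values in $\cA$, and $\lambda\ell_jN=u^*u_!N$. We thus obtain functors
\[
    i_j:\cD(X_j)\to\cP,\qquad i_jN=(\ell_jN,u_!N).
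\]

For $N\in\fmod_Y$, the inclusion $\ell_1d_{1!}N\subseteq\ell_0d_{0!}N$ and the identity of $u_!N$ define a natural map $\theta:i_1d_{1!}N\to i_0d_{0!}N$. The summand $N_{(e,v)}$ appears in the cokernel at $h$ exactly when $v\in h$ and $e\not\subseteq h$, that is, when $h=\kappa(e,v)$. So there is a natural cofiber sequence
\begin{equation} \label{eq:theta}
    i_1d_{1!}N\xrightarrow{\ \theta\ }i_0d_{0!}N\to\kappa_!N.
\end{equation}

\begin{lemma} \label{lem:P1}
The functors $i_0$ and $i_1$ induce an equivalence $\bG(X_0)\oplus\bG(X_1)\simeq\K(\cP)$.
\end{lemma}

\begin{proof}
For a cell $\sigma$, let $\sigma^+$ and $\sigma^-$ be the two minimal half-lines containing it. The right adjoint of $\ell_j$ is the exact functor $M\mapsto(M_{\sigma^+}\oplus M_{\sigma^-})_\sigma$. Combining this with the adjunctions for $u_!$ and $u^*u_!$ gives
\[
    \map_\cP(i_jN,(M,U))\simeq\map_{D(X_j)}(N,\Phi_j(M,U)),
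\]
where $\Phi_j(M,U)_\sigma$ is the fiber of
\[
    M_{\sigma^+}\oplus M_{\sigma^-}\oplus U\to U\oplus U,\qquad (m^+,m^-,x)\mapsto(m^+-x,\ m^--x).
\]

Take $(M,U)=i_lN'$ for a module $N'\in\fmod_{X_l}$. Every cell lies in $\sigma^+$ or in $\sigma^-$, so the displayed map is surjective. Since $\sigma^+\cap\sigma^-=\sigma$, its kernel is
\[
    \Phi_j(i_lN')_\sigma=\bigoplus_{\tau\in X_l,\ \tau\subseteq\sigma}N'_\tau.
\]
For $l=j$ this says that $N'\to\Phi_ji_jN'$ is an equivalence, so $i_j$ is fully faithful. For $(j,l)=(0,1)$ the sum is empty, so $\map(i_0N,i_1N')=0$.

Let $\cP'$ be the thick subcategory generated by the two images. By additivity, $\K(\cP')\simeq\bG(X_0)\oplus\bG(X_1)$. By \eqref{eq:theta} and Lemma~\ref{lem:dev}, $\cP'$ contains $\cT$. It is therefore the preimage of a thick subcategory of $\cD(*)$. Every finite subgroup fixes a vertex, so that subcategory contains all the generators of $\cD(*)$. Hence $\cP'=\cP$.
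\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
There is nothing to prove for finite groups, so we keep the notation above. Let $\mathrm{Ar}$ be the arrow category of $\cD(Y)$, and define $F:\mathrm{Ar}\to\cP$ by the pushout along $\theta$:
\[
    F(N\to N')=i_0d_{0!}N\amalg_{i_1d_{1!}N}i_1d_{1!}N'.
\]
Since $\pi\theta$ is the identity, we have a commutative square
\[
\begin{tikzcd}
    \mathrm{Ar} \arrow[r,"F"] \arrow[d,"\mathrm{target}"'] & \cP \arrow[d,"\pi"] \\
    \cD(Y) \arrow[r,"u_!"] & \cD(*).
\end{tikzcd}
\]
Both vertical functors are Verdier quotients. By \eqref{eq:theta}, the induced functor on kernels sends $N\to0$ to $\kappa_!N$. By Lemma~\ref{lem:dev}, the square therefore becomes a pushout on K-theory.

The functors $N\mapsto(N\xrightarrow{=}N)$ and $N\mapsto(0\to N)$ identify $\K(\mathrm{Ar})$ with $\bG(Y)\oplus\bG(Y)$. Their composites with $F$ are $i_0d_{0!}$ and $i_1d_{1!}$. By Lemma~\ref{lem:P1}, our pushout takes the form
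\[
\begin{tikzcd}[column sep=large]
    \bG(Y)\oplus\bG(Y) \arrow[r,"d_{0!}\oplus d_{1!}"] \arrow[d,"\mathrm{fold}"'] & \bG(X_0)\oplus\bG(X_1) \arrow[d] \\
    \bG(Y) \arrow[r] & \bG(*).
\end{tikzcd}
\]
On each summand, it commutes by the identity of the underlying module. This says precisely that \eqref{eq:square} is a pushout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We return to general $\Gamma$. By Propositions~\ref{prop:gen} and~\ref{prop:VC} and the second assertion of Theorem~\ref{thm:layers}, we have $\bG(E_\VC\Gamma)\simeq\G(S)$.

The map $E_\Fin\Gamma\to E_\VC\Gamma$ is the projection $E_\VC\Gamma\times E_\Fin\Gamma\to E_\VC\Gamma$, and $E_\VC\Gamma$ is a colimit of orbits $\Gamma/V$ with $V$ virtually cyclic. So it suffices to show that
\[
    \bG(\Gamma/V\times E_\Fin\Gamma)\to\bG(\Gamma/V)
\]
is an equivalence for each such $V$. For a $V$-set $X$, the $(\Gamma\times_VX)$-graded $S$-modules are naturally the same as the $X$-graded $S_V$-modules. Hence this map is the $\Fin$-assembly map for $S_V$, and Theorem~\ref{thm:line} applies.

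The last assertions follow because $\G(S_H)$ is connective for finite $H$.
\end{proof}

\section{Examples} \label{sec:ex}

We verify the hypotheses of Theorem~\ref{thm:main} in Section~\ref{ssec:groups} and calculate in Section~\ref{ssec:calc}. In Section~\ref{ssec:nil} we compare G-theory with K-theory. The final section explains why finite generation alone is not the right condition on modules.

\subsection{Groups satisfying the hypotheses} \label{ssec:groups}

Bunke--Kasprowski--Winges define a class $\mathcal{FJ}$ of groups that satisfy the Farrell--Jones conjecture for $\K$ with coefficients in left-exact $\infty$-categories. They prove that it contains every group listed in Theorem~\ref{thm:main}(b), and that it is closed under subgroups, finite index overgroups and filtered colimits \cite[Theorem 1.7]{BKW}. Their K-theory functor factors through stabilization and idempotent completion, both of which preserve colimits. So the members of $\mathcal{FJ}$ are Farrell--Jones groups in the sense of Definition~\ref{def:FJ}.

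\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The class $\LHF$ contains virtually solvable groups, linear groups and groups of finite virtual cohomological dimension \cite{Kropholler}; the last include mapping class groups. Hyperbolic groups act properly on contractible Rips complexes, and CAT(0) groups act properly on finite-dimensional contractible complexes by \cite{Ontaneda}. It remains to show that $W=W_\Gamma H$ lies in $\mathcal{FJ}$ for every finite $H\leq\Gamma$.

If $\Gamma$ is virtually solvable, so is $W$. If $\Gamma$ is hyperbolic, then the centralizer of $H$ is quasiconvex and hence hyperbolic \cite[Chapter III.$\Gamma$]{BH}. The group $W$ is quasi-isometric to this centralizer, so it is hyperbolic too.

Suppose that $\Gamma$ acts properly and cocompactly on a CAT(0) space $Z$, and choose a compact set $Z_0$ with $\Gamma Z_0=Z$. By properness, only finitely many conjugates $g_i^{-1}Hg_i$ fix a point of $Z_0$. It follows that $Z^H$ is covered by the $N_\Gamma H$-translates of the compact set $\bigcup_ig_iZ_0$. So $W$ acts properly and cocompactly on the nonempty closed convex subspace $Z^H$.

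Finally, finitely generated linear groups are residually finite, and mapping class groups are virtually torsion-free. In either case, a finitely generated group $N'$ with $H\leq N'\leq N_\Gamma H$ has a subgroup of finite index that meets $H$ trivially. Thus $N'/H$ has a finite index subgroup isomorphic to a subgroup of $\Gamma$, so it lies in $\mathcal{FJ}$. The group $W$ is the directed union of the groups $N'/H$.
\end{proof}

We do not know whether, in general, the hypothesis on Weyl groups in Theorem~\ref{thm:main}(a) follows from the Farrell--Jones conjecture for $\Gamma$ alone.

\subsection{Calculations} \label{ssec:calc}

\begin{proof}[Proof of Theorem~\ref{thm:calc}]
Filtering $\underline E\Gamma=E_\Fin\Gamma$ by skeleta, Theorem~\ref{thm:main} gives a first quadrant spectral sequence
\[
    E^2_{s,t}=H_s^\Gamma\big(\underline E\Gamma;\ \Gamma/H\mapsto\G_t(S_H)\big)\Longrightarrow\G_{s+t}(S).
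\]
For finite $k$ and $H$, d\'evissage writes $\G(kH)$ as a finite sum of K-theory spectra of finite fields of characteristic $p$. Their positive K-groups are finite of order prime to $p$ \cite{QuillenF}. So after localizing at $p$, only the row $t=0$ remains, which proves (a).

For (b), the groups $\G_t(\bbZ H)$ are finitely generated for finite $H$ \cite[\S 7.1]{Kuku}. With finitely many orbits of cells, every $E^2_{s,t}$ is then finitely generated.
\end{proof}

\begin{example} \label{ex:fuchs}
Let $\Gamma$ be a discrete cocompact group of orientation-preserving isometries of the hyperbolic or Euclidean plane, with cone points of orders $m_1,\dots,m_r$, where $r\geq1$. The plane is a model for $\underline E\Gamma$ in which only vertices have nontrivial stabilizers. So $\G_0(R\Gamma)$ is the pushout of the $r$ induction maps $\G_0(R)\to\G_0(RC_{m_i})$.

Let $k$ be algebraically closed of characteristic $p$. Write $m_i=p^{a_i}m_i'$ with $m_i'$ prime to $p$ and $a_1\geq\dots\geq a_r$. Then $\G_0(kC_{m_i})$ is free of rank $m_i'$, and the regular representation is $p^{a_i}$ times a member of a basis. We conclude that
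\[
    \G_0(k\Gamma)\cong\bbZ^{1+\sum_i(m_i'-1)}\oplus\bigoplus_{i=2}^r\bbZ/p^{a_i}.
\]
For instance, $\G_0(k[\bbZ^2\rtimes C_4])\cong\bbZ\oplus\bbZ/4\oplus\bbZ/2$ in characteristic $2$.
\end{example}

\begin{example} \label{ex:cox}
Let $\Gamma$ be the right-angled Coxeter group of a finite flag complex. The Davis complex is a CAT(0) model for $\underline E\Gamma$. It has a strict fundamental domain, the nerve of the poset of simplices $\sigma$ including the empty one. Hence
\[
    \G(R\Gamma)\simeq\hocolim_\sigma\G(R[C_2^\sigma]).
\]
For a field $k$ of characteristic $2$, the group $\G_0(k\Gamma)$ therefore has one generator $x_\sigma$ for each simplex. The relations are $x_\sigma=2x_\tau$ whenever $\tau$ is obtained from $\sigma$ by adding a vertex.

For $\Gamma=D_\infty^d$, the Bredon chain complex of $\mathbb R^d$ is the $d$th tensor power of the complex $\bbZ\xrightarrow{(2,-2)}\bbZ^2$, which is quasi-isomorphic to $\bbZ\oplus\bbZ/2$. If $k$ is finite, Theorem~\ref{thm:calc} gives
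\[
    \G_n(k[D_\infty^d])_{(2)}\cong(\bbZ/2)^{c_n}\quad\text{for } n>0,\qquad c_n=\sum_{i=1}^d\binom di\binom{i-1}{n}.
\]
\end{example}

\subsection{The Cartan map and Nil groups} \label{ssec:nil}

In this section $R$ has finite global dimension, so that $\cD_1(X)$ is the category of perfect complexes. Setting $\bK=\K\cD_1$ and $\bKsg=\K(\cD/\cD_1)$, we obtain a cofiber sequence
\[
    \bK\to\bG\to\bKsg.
\]
It extends the Cartan cofiber sequence of \cite{Vogeli} to infinite groups.

For a virtually cyclic group $V$ and a crossed product $R*V$, let $\Nil(V)$ be the cofiber of the $\Fin$-assembly map for $\bK$. By Theorem~\ref{thm:line}, the cofiber of the $\Fin$-assembly map for $\bKsg$ is $\Sigma\Nil(V)$. The Nil terms are thus entirely singular, and they can be bounded by calculations in representation rings.

\begin{proposition} \label{prop:nil}
Let $V$ be virtually cyclic, and let $F$ be its quotient by a torsion-free normal subgroup of finite index.
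\begin{enumerate}
    \item If $pR=0$, then the $p$-part $|F|_p$ annihilates $\pi_*\bKsg(*)$ and $\pi_*\Nil(V)$.
    \item If an integer $N$ annihilates $\pi_n\Nil(V')$ for the preimage $V'$ of every cyclic subgroup of $F$, then $|F|^2N$ annihilates $\pi_n\Nil(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be a finite-dimensional $\bbF_pF$-module in case (a), or a $\bbZ F$-lattice in case (b). As in Section~\ref{ssec:mult}, tensoring with $L$ is an exact endofunctor of $\Mod_X$. It commutes with every $f_!$ and preserves every $\cD_m(X)$. By the additivity theorem, $\G_0(\bbF_pF)$ or $\G_0(\bbZ F)$ therefore acts on the homotopy groups of $\bK$, of $\bKsg$, and of the cofibers of their assembly maps.

(a) Every finite subgroup $H\leq V$ embeds in $F$, so $\bbF_pF$ is free over $\bbF_pH$. By \eqref{eq:proj}, tensoring with a projective $L$ carries $\cD(X)$ into $\cD_1(X)$, and so it is the zero functor on $\cD(X)/\cD_1(X)$. Hence the action on singular K-theory factors through the cokernel of the Cartan map of $\bbF_pF$. This cokernel is annihilated by $|F|_p$ \cite[\S 16.1, Theorem 35]{Serre}.

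(b) By Swan's theorem, $|F|^2\in\G_0(\bbZ F)$ is an integral combination of lattices induced from cyclic subgroups \cite[Corollary 4.2]{Swan}. A lattice induced from the image of $V'$ is graded by $V/V'$. So tensoring with it factors, naturally in $X$, as
\[
    \cD_1(X)\to\cD_1(X\times V/V')\to\cD_1(X).
\]
Its action on $\pi_n\Nil(V)$ therefore factors through $\pi_n\Nil(V')$.
\end{proof}

For finite groups, the next statement is a theorem of Dress--Kuku \cite{DK}. For virtually polycyclic groups, the cokernel of the Cartan map in degree zero was studied in \cite{BHL}.

\begin{corollary} \label{cor:DK}
Under the hypotheses of Theorem~\ref{thm:main}(a), suppose that $R$ has finite global dimension and $pR=0$. Then the Cartan map $\K_n(S)[1/p]\to\G_n(S)[1/p]$ is an isomorphism for all $n$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:VC}, the $\VC$-assembly map for $\bKsg$ is an equivalence. By Proposition~\ref{prop:nil}(a), its source vanishes after inverting $p$.
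\end{proof}

Let $H$ be a finite group with Sylow subgroups $H_p$, and let $n\geq0$. Chinburg--Pappas--Taylor prove that $\NK_n(\bbZ H)$ is annihilated by
\[
    N_n(H)=\prod_{p\,\mid\,|H|}\exp(H_p)^{n+3}\,|H_p|\,p^{a(p,n)+3},
\]
for integers $a(p,n)\geq0$ that are independent of $H$ and vanish when $p\geq3+n/2$ \cite[\S 2.2]{CPT}. They show that the Farrell Nil groups $\NK_n(\bbZ H,\alpha)$ also have finite exponent, and they pose the problem of bounding it \cite[\S 1.4]{CPT}.

\begin{corollary} \label{cor:nil}
Let $\alpha$ be an automorphism of $H$ of order $a$. Then $\NK_n(\bbZ H,\alpha)$ is annihilated by $(a|H|)^2N_n(H)$. If $k$ is a field of characteristic $p$, then $\NK_n(kH,\alpha)$ is annihilated by the $p$-part of $a|H|$, for all $n$.
\end{corollary}

\begin{proof}
Take $V=H\rtimes_\alpha\bbZ$, and let $F$ be its quotient by the central subgroup $a\bbZ$. By the twisted Bass--Heller--Swan theorem \cite{LS},
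\[
    \pi_n\Nil(V)\cong\NK_n(RH,\alpha)\oplus\NK_n(RH,\alpha^{-1}).
\]
The claim for $k$ is then Proposition~\ref{prop:nil}(a).

The preimage $V'$ of a cyclic subgroup of $F$ is a central extension of a cyclic group, so it is abelian. Its torsion subgroup $H'\leq H$ embeds in that cyclic group, and $V'\cong H'\times\bbZ$. For $R=\bbZ$ we thus have $\pi_n\Nil(V')\cong\NK_n(\bbZ H')^2$. This is annihilated by $N_n(H')$, which divides $N_n(H)$. Now apply Proposition~\ref{prop:nil}(b).
\end{proof}

\subsection{All finitely generated modules}

Let $\G_0^{\mathrm{fg}}$ denote the Grothendieck group of all finitely generated modules. L\"uck--Reich record that they know no amenable group $\Gamma$, with finite subgroups of bounded order, for which $\K_0(\bbC\Gamma)\to\G_0^{\mathrm{fg}}(\bbC\Gamma)$ fails to be an isomorphism \cite{LR}. The additive group of rational numbers is such a group. So Theorem~\ref{thm:main} does not hold for $\G_0^{\mathrm{fg}}$, even for torsion-free abelian groups.

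\begin{proposition} \label{prop:Q}
The class of the trivial module is not in the image of $\K_0(\bbC[\bbQ])\to\G_0^{\mathrm{fg}}(\bbC[\bbQ])$.
\end{proposition}

\begin{proof}
Write $A=\bbC[\bbQ]=\bigcup_n\bbC[x^{\pm1/n}]$, with fraction field $Q(A)$. The maximal ideals of $A$ correspond to the characters $\chi:\bbQ\to\bbC^\times$. The localization $A_\chi$ is a union of discrete valuation rings with the common uniformizer $x-\chi(1)$, so it is itself a discrete valuation ring. Let $\Delta$ be the group of all integer-valued functions of $\chi$, modulo the functions $\chi\mapsto v_\chi(f)$ for $f\in Q(A)^\times$.

For a finitely generated module $M$ of rank $r$, choose an injection $\varphi:A^r\to M$, and set
\[
    \delta(M)(\chi)=\operatorname{length}_{A_\chi}(\operatorname{coker}\varphi)_\chi.
\]
Another choice of $\varphi$ changes this function by the valuations of a determinant, so $\delta(M)\in\Delta$ is well defined. For a short exact sequence we may choose the three injections compatibly, and the snake lemma shows that $\delta$ is additive. Thus $\delta$ is a homomorphism $\G_0^{\mathrm{fg}}(A)\to\Delta$.

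Finitely generated projective $A$-modules are extended from some $\bbC[x^{\pm1/n}]$, so they are free, and $\delta$ vanishes on them. On the other hand, $\delta(\bbC)$ is the indicator function of the trivial character. For $f\in\bbC(x^{1/n})^\times$, the value $v_\chi(f)$ depends only on $\chi(1/n)$, and there are nontrivial characters with $\chi(1/n)=1$. Hence $\delta(\bbC)\neq0$.
\end{proof}

\end{document}
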